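# Anderson localization of hybrid particles at arbitrary inter-chain coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie, Kravtsov and Müller obtained the two Lyapunov exponents of a weakly disordered two-leg ladder when the splitting of its wave numbers is much larger than the scattering rate. We remove this condition. Both exponents are expressed through one diffusion on a sphere, with an error that is uniform in the inter-chain hopping $t$, down to $t=0$ and through the resonance. This gives the scaling function for the crossover from decoupled chains to a hybrid particle. Its singularity at small $t$ is logarithmic for equivalent chains and is otherwise a power with a continuously varying exponent. Weak coupling increases the localization length if the bare lengths differ by a factor less than 3, and decreases it if they differ by more. At resonance the crossover is non-monotonic for ratios between 1.972 and 3. We also prove the logarithmic law, with its exact coefficient, for disorder of any strength.

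## I. INTRODUCTION

The localization length of one weakly disordered chain is fixed by its backscattering rate. With two channels one must also know how the wave is distributed between them [2]. Xie, Kravtsov and Müller [1] solved this problem for legs with different hoppings and disorder, a model of cavity polaritons. At resonance, where the dispersion curves of the legs cross, they found a localization length at most 2.972 times that of the more strongly localized leg.

Their solution averages over the relative phase of the channels. At resonance this requires $t\gg\lambda^2$, where $\lambda$ is the disorder amplitude, and the result does not reduce to that of decoupled chains as $t\to0$. In Ref. [1] the missing crossover was computed numerically and fitted with a regularized mixing angle containing an adjustable constant.

Several other works bear on this regime. Rigorous weak-disorder expansions exist for fixed coupling [3] and for general random group actions satisfying a nondegeneracy hypothesis [4]. They are not uniform as the legs decouple. Zillmer and Pikovsky [5] found an inverse logarithmic dependence on $t$, using numerics and a Fokker-Planck treatment. It parallels the coupling sensitivity of chaotic systems [6]. For $2\times2$ matrices, power-law and logarithmic singularities go back to Derrida and Hilhorst [7] and have been proved in several cases [8,9]. Those proofs do not cover the $4\times4$ transfer matrices of a ladder. A clean chain coupled to a disordered one was studied in Ref. [10].

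We ask how the two localization lengths evolve as the coupling is switched on. Our results are as follows.

(i) One formula gives both weak-disorder exponents uniformly in $t$ and in the detuning (Theorem 1). The solution of Ref. [1] is one of its limits. Near resonance it yields a scaling function with no adjustable constant.

(ii) We find the small-coupling behavior of this function for every ratio of the bare localization lengths (Theorem 2). The effect of coupling changes sign at ratio 3.

(iii) A fast leg loses its long localization length at a coupling parametrically below the crossover scale identified in Ref. [1].

(iv) For chains with equal or nearly equal bare exponents, we obtain the effect of weak coupling at arbitrary disorder strength (Theorem 3).

Section II defines the model. Section III derives the Fokker-Planck description, and Sec. IV analyzes it near resonance. Section V draws the consequences for the localization lengths. Section VI treats disorder of arbitrary strength. Two technical estimates are proved in the appendices.

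## II. TWO-LEG ANDERSON MODEL AND TRANSFER MATRIX

### A. The model

The Hamiltonian is that of Ref. [1],

$$
H=\sum_{x,\nu}\Big[\epsilon_{x\nu}c^\dagger_{x\nu}c_{x\nu}-t_\nu(c^\dagger_{x\nu}c_{x+1,\nu}+{\rm h.c.})\Big]-t\sum_x(c^\dagger_{x1}c_{x2}+{\rm h.c.})+\delta e\sum_xc^\dagger_{x2}c_{x2}.
$$

We write $\epsilon_{x\nu}=\lambda t_\nu\chi_\nu\omega_{x\nu}$, with $\chi_1,\chi_2\ge0$ not both zero. The $\omega_{x\nu}$ are independent and are identically distributed along each leg. They have mean zero, variance one and a finite third moment. After rescaling the amplitude on leg $\nu$ by $\sqrt{t_\nu}$, the Schrödinger equation is

$$
\psi(x+1)+\psi(x-1)=\big[h+\lambda\,{\rm diag}(\chi_1\omega_{x1},\chi_2\omega_{x2})\big]\psi(x),
\tag{1}
$$

$$
h=-\begin{pmatrix}E/t_1&t/\sqrt{t_1t_2}\\ t/\sqrt{t_1t_2}&(E-\delta e)/t_2\end{pmatrix}.
$$

Let $\gamma_+\ge\gamma_-$ be its two nonnegative Lyapunov exponents. The localization length is $\xi=1/\gamma_-$. The exponents of the isolated legs are denoted by $\gamma_1,\gamma_2$.

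Through Sec. V both channels are open. Thus $h=2\cos K$, where $K$ is real and symmetric with eigenvalues $k_1,k_2\in(0,\pi)$. As in Ref. [1], we exclude the commensurability anomalies:

$$
4k_i,\quad 3k_i\pm k_j\ \ (i\ne j),\quad 2(k_1+k_2)\ \notin\ 2\pi\mathbb Z .
\tag{2}
$$

No lower bound on $|k_1-k_2|$ is imposed.

### B. Transfer matrix approach

Represent a real solution by an amplitude $a\in\mathbb C^2$:

$$
\psi(x)=(2\sin K)^{-1/2}(a+\bar a),\qquad \psi(x-1)=(2\sin K)^{-1/2}(e^{-iK}a+e^{iK}\bar a).
$$

One slice then acts as

$$
a\mapsto e^{iK}\Big(1+\lambda\sum_\nu\omega_{x\nu}X_\nu\Big)a,\qquad X_\nu a=-iP_\nu(a+\bar a),
\tag{3}
$$

where $P_\nu=\chi_\nu(2\sin K)^{-1/2}e_\nu e_\nu^T(2\sin K)^{-1/2}$ and $e_\nu$ is the unit vector of leg $\nu$. Since $X_\nu X_{\nu'}=0$, the random factor in (3) equals $\exp(\lambda\sum\omega_{x\nu}X_\nu)$. Second-order Taylor expansions along it therefore have mean remainder $O(\lambda^3)$.

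We use two results of Furstenberg and Kifer [11] on products of independent, identically distributed invertible matrices with a logarithmic moment.

- **(F1)** The top exponent is the largest mean growth rate of $\ln|a|$ over stationary laws of the direction of $a$.
- **(F2)** The vectors that almost surely grow at a smaller rate form a nonrandom proper invariant subspace $\mathcal S$. If $\mathcal S=\{0\}$, every stationary law has the top growth rate.

Stationary averages are written $\langle\cdot\rangle$. Suppose a smooth function $g$ of a direction, or of a plane, is multiplied by $e^{i\vartheta}$ in a clean step. The term linear in $\lambda$ has zero mean, so stationarity gives the standard estimate [12]

$$
(e^{i\vartheta}-1)\langle g\rangle=O(\lambda^2).
\tag{4}
$$

This already determines $\gamma_++\gamma_-$. Lagrangian planes span the nontrivial component of the second exterior power, so it suffices to compute their growth. Let the columns of a $2\times2$ matrix $A$ be the amplitudes of a basis of such a plane. Its area is $|\det A|$, and $\mathsf r=\bar AA^{-1}$ is symmetric and unitary. The mean increment of $\ln|\det A|$ is

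$$
\frac{\lambda^2}{2}\sum_\nu{\rm Re}\,\big[{\rm tr}\,P_\nu(1+\mathsf r)\big]^2+O(\lambda^3).
$$

In an eigenbasis of $K$, a clean step multiplies $\mathsf r_{ij}$ by $e^{-i(k_i+k_j)}$. By (2) and (4), all terms containing $\mathsf r$ average to $O(\lambda^2)$. Hence

$$
\gamma_++\gamma_-=\frac{\lambda^2}{2}\sum_\nu({\rm tr}\,P_\nu)^2+O(\lambda^3).
\tag{5}
$$

## III. FOKKER-PLANCK EQUATION AT ARBITRARY COUPLING

### A. The diffusion

We average over the common phase of $a$ and retain the relative phase. This leads to the Itô equation

$$
da=iKa\,dx-i\lambda\sum_\nu P_\nu\,(a\,dB_\nu+\bar a\,dZ_\nu).
\tag{6}
$$

The $B_\nu$ are standard real Brownian motions, and the $Z_\nu$ are isotropic complex Brownian motions with $|dZ_\nu|^2=dx$. All four are independent. The noise part of the generator is the common-phase average of $\frac12\lambda^2\sum_\nu X_\nu^2$, with $X_\nu$ read as a vector field.

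The ratio $z=a_1/a_2$ is therefore a diffusion on the Riemann sphere. Let $\Gamma$ be the top Lyapunov exponent of (6).

**Theorem 1.** *Fix $t_\nu$, $\chi_\nu$ and a compact set of parameters $(E,t,\delta e)$ on which both channels are open and (2) holds. The set may include $t=0$ and the resonance. Uniformly on it, as $\lambda\to0$,*

$$
\gamma_+=\Gamma+o(\lambda^2),\qquad \gamma_-=\frac{\lambda^2}{2}\sum_\nu({\rm tr}\,P_\nu)^2-\Gamma+o(\lambda^2).
$$

### B. Coarse graining

We now prove Theorem 1. By (5), only $\gamma_+$ needs attention. It suffices to show that every sequence of parameters with $\lambda\to0$ has a subsequence on which $\gamma_+/\lambda^2$ and $\Gamma/\lambda^2$ have the same limit. We may assume that $K$ converges and that one of two cases holds.

*Case A.* The traceless part of $K$, divided by $\lambda^2$, converges to a matrix $\Omega$. We use the leg basis and let $G$ be the group of common phase rotations.

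*Case B.* $|k_1-k_2|/\lambda^2\to\infty$. We use a convergent eigenbasis of $K$, let $G$ rotate the two phases independently, and put $\Omega=0$.

Let $f$ be either $\ln|a|$ or a smooth $G$-invariant function of the direction of $a$. Its mean increment in one slice is

$$
\lambda^2\Big[(i\Omega a)\cdot\nabla f+\tfrac12\sum_\nu X_\nu^2f\Big]+o(\lambda^2).
$$

The function $X_\nu^2f$ is a finite sum of harmonics of $G$. In Case A the nontrivial frequencies are $\pm(k_1+k_2)$ and $\pm2(k_1+k_2)$. In Case B they are, up to sign, those in (2) together with $2k_i$, $k_1+k_2$, $k_1-k_2$ and $2(k_1-k_2)$. In both cases their distance from $2\pi\mathbb Z$ is much larger than $\lambda^2$. By (4), these harmonics average to zero in the limit.

Choose stationary laws realizing $\gamma_+$, take a weak limit, and average it over $G$. The resulting law annihilates the $G$-averaged generator. It is therefore stationary for a limiting linear diffusion, and its growth rate is $\lim\gamma_+/\lambda^2$. The same argument applied to (6) gives the same limiting diffusion. By (F2), it remains to show that this diffusion has $\mathcal S=\{0\}$.

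The subspace $\mathcal S$ is invariant under $G$ and under the noise. If nonzero, it must be a complex coordinate axis. Define

$$
c=|K_{12}|/\lambda^2\quad\text{(Case A)},\qquad c^2=\sum_\nu(P_\nu)_{12}^2\quad\text{(Case B)}.
$$

If $c$ has a nonzero limit, neither axis is invariant, and the proof is complete.

Suppose instead that $c\to0$ with $c>0$. Label the components so that the second has the larger limiting decoupled exponent, or an equal one. Replace $a_2$ by $a_2/c$. This conjugation changes no Lyapunov exponent. The rescaled matrices $P_\nu$ and $\Omega$ remain bounded, so the preceding argument still applies along a subsequence.

The limiting diffusion is now triangular. Component 1 feeds component 2 with nonzero strength, and the reverse coupling vanishes. The only invariant axis is $\{a_1=0\}$, and its growth rate is the top exponent. Again $\mathcal S=\{0\}$.

Finally, if $c=0$ identically, we apply the argument to each chain separately. This proves Theorem 1.

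### C. The two limiting regimes

In Case B put $V_{ij}=\lambda^2\sum_\nu(P_\nu)_{ij}^2$. These are four times the Born cross sections of Ref. [1], evaluated in the eigenbasis of $h$. The variable $\ln|a_1/a_2|=s$ has drift $\frac12(V_{11}-V_{22})$ and variance rate $\frac12(V_{11}+V_{22})+2V_{12}\cosh2s$.

Its stationary law is the distribution ${\rm w}(u)$ of Ref. [1], with $u=\pm\tanh s$. Theorem 1 thus proves the formula of that paper under the condition $|k_1-k_2|\gg\lambda^2$. For small $t$ at resonance, the formula gives

$$
\gamma_-\simeq\tfrac34\big(1-\sqrt3/\pi\big)(\gamma_1+\gamma_2)=\frac{\gamma_1+\gamma_2}{2.972\ldots}.
\tag{7}
$$

Case A is the crossover. Here $k_1,k_2\to k$, and to leading order $\gamma_\nu=\lambda^2\chi_\nu^2/2v^2$ with $v=2\sin k$. Take $\gamma_2\ge\gamma_1$, so that leg 2 is the slow one, and define

$$
D=\gamma_1+\gamma_2,\qquad \mu=\frac{\gamma_2-\gamma_1}{D},\qquad \alpha=2\mu,
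$$

$$
\tau=\frac{t}{vD\sqrt{t_1t_2}},\qquad \Delta=\frac1{vD}\Big(\frac{E-\delta e}{t_2}-\frac E{t_1}\Big).
$$

On an isolated leg, (6) makes $\ln|a_\nu|$ a Brownian motion with drift and variance rate both equal to $\gamma_\nu$. The phase diffuses independently, with variance rate $3\gamma_\nu$. Measuring length in units of $1/D$, we obtain the Stratonovich equation

$$
dz=i\tau(1-z^2)\,dx+z\circ d\ln M_x,\qquad \ln M_x=-(\mu+i\Delta)x+W_x+i\sqrt3\,W'_x,
\tag{8}
$$

where $W,W'$ are independent standard Brownian motions. For $z=e^{s+i\varphi}$, the generator is

$$
\mathcal L=\mathcal A+2\tau(\cosh s\sin\varphi\,\partial_s-\sinh s\cos\varphi\,\partial_\varphi),\qquad
\mathcal A=\tfrac12\partial_s^2+\tfrac32\partial_\varphi^2-\mu\partial_s-\Delta\partial_\varphi .
$$

The noise is elliptic away from the poles. For $\tau>0$ the drift is nonzero at both poles. By Hörmander's theorem and the strong maximum principle, the stationary law is unique and has a smooth density on the sphere.

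The hopping conserves $|a|$. Applying $\mathcal A$ to $\ln|a|-\ln|a_2|=\frac12\ln(1+|z|^2)$ therefore gives, up to $o(\lambda^2)$,

$$
\gamma_+=\gamma_2+DS,\qquad \gamma_-=\gamma_1-DS,
\tag{9}
$$

$$
S(\alpha,\tau,\Delta)=\langle q(1-q)-\mu q\rangle,\qquad q=\frac{|z|^2}{1+|z|^2}.
\tag{10}
$$

This proves the collapse onto functions of $t/\lambda^2$ observed numerically in Ref. [1], away from commensurate energies, and identifies the scaling function.

## IV. CALCULATING THE LOCALIZATION LENGTH

For $\alpha>0$ define the complex random variable

$$
I=\int_0^\infty M_x\,dx .
$$

By reversing the increments of $\ln M$, one sees that its law is stationary for $dI=dx+I\circ d\ln M$. This stationary law is unique because $M_x\to0$. It has a tail of Kesten–Goldie type [13]. Appendix B shows that

$$
\kappa(\alpha,\Delta)=\lim_{r\to\infty}r^\alpha\,{\rm Prob}(|I|>r)
$$

exists and lies in $(0,\infty)$.

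**Theorem 2.** *Fix $\Delta$ and let $\tau\to0$.*

*(a) For $\alpha=0$,*
$$
S=\frac1{4\ln(1/\tau)+O(1)}.
$$

*(b) For $0<\alpha<2$,*
$$
S=\mu\kappa^2\tau^{2\alpha}\,[1+o(1)]-\frac{(1+\mu)\,\tau^2}{(1+\mu)^2+\Delta^2}.
$$

*(c) Uniformly for $3/2\le\alpha\le2$,*
$$
S=-\frac{(1+\mu)\,\tau^2}{(1+\mu)^2+\Delta^2}+O(\tau^3).
$$

The rest of this section is the proof.

### A. Fixed point distribution

Let $p(s,\varphi)$ be the stationary density, and put

$$
n(s)=\int p\,d\varphi,\qquad j(s)=\int p\sin\varphi\,d\varphi,\qquad L=\ln(1/\tau).
$$

The probability current in $s$ is constant. It vanishes at the poles because the density is smooth there. Hence

$$
\tfrac12n'+\mu n=2\tau\cosh s\;j,\qquad |j|\le n .
\tag{11}
$$

It follows that $|(\ln n)'+\alpha|\le4\tau\cosh s$, and so

$$
n(s)=n(0)\exp\big[-\alpha s+O(\tau\sinh|s|)\big].
\tag{12}
$$

The hopping thus acts as two walls, at $s=\pm L$. Appendix A bounds the weight beyond them: for $0\le\beta<1$,

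$$
\big\langle|z/\tau|^{-\beta};\,s<-L\big\rangle\le Cn(-L),\qquad \big\langle|\tau z|^{\beta};\,s>L\big\rangle\le Cn(L).
\tag{13}
$$

For $\alpha=0$, normalization gives $1=n(0)[2L+O(1)]$. Since $\int q(1-q)\,ds=\frac12$, Eq. (10) gives $S=n(0)[\frac12+O(\tau)]$. This proves (a).

For $\alpha>0$, normalization instead gives $n(-L)\asymp1$, $n(0)\asymp\tau^\alpha$ and $n(L)\asymp\tau^{2\alpha}$. Equations (12) and (13) then imply

$$
\langle|z/\tau|^\beta\rangle\le C\qquad\text{for }0\le\beta<\min(\alpha,1).
\tag{14}
$$

In particular, $z/\tau$ is tight. Its equation converges to that of $iI$, so $z/\tau\to iI$ in law.

The density of $\ln|I|$ at $u\ge0$ is $\alpha\kappa e^{-\alpha u}[1+O(e^{-u})]$, as shown in Appendix B. Compare it with (12) on the interval $R\le s+L\le R+1$. Letting first $\tau\to0$ and then $R\to\infty$, we obtain

$$
n(0)=\alpha\kappa\,\tau^\alpha\,[1+o(1)].
\tag{15}
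$$

### B. An exact representation

Define

$$
U(y)=\mathbb E\ln|1+yI|,\qquad \Psi(y)=\mathbb E\,\frac{I}{1+yI}.
$$

We claim that for every $\tau>0$,

$$
S=-\tau^2\,\big\langle{\rm Re}\,\Psi(i\tau z)\big\rangle .
\tag{16}
$$

The generator of $I$ is $\mathcal A+\partial/\partial\,{\rm Re}\,I$. On a function of the product $yI$, the operator $\mathcal A$ acts in the same way on either factor. Stationarity of $I$, applied to $\ln|1+yI|$ after smearing in $y$, gives

$$
\mathcal AU=-\mathbb E\,{\rm Re}\,\frac{y}{1+yI}={\rm Re}\,(y^2\Psi-y).
$$

Since $I$ has a smooth density, this identity holds classically for $y\ne0$.

Now put $y=i\tau z$. The hopping moves $y$ with velocity $-(\tau^2+y^2)$, so

$$
\mathcal LU+{\rm Re}\,y=-\tau^2\,{\rm Re}\,\Psi .
\tag{17}
$$

On the other hand, direct differentiation gives

$$
q(1-q)-\mu q={\rm Re}\,y+\mathcal L\,\tfrac12\ln(1+|z|^2).
$$

Equation (16) follows if $F=U(i\tau z)-\frac12\ln(1+|z|^2)$ satisfies $\langle\mathcal LF\rangle=0$. This function is smooth except at $z=0$, including at infinity. Near zero, $F$ and $|z||\nabla F|$ are bounded, and $\Psi$ is integrable, by (18) below. Cutting off a disc of radius $r$ therefore produces an error that vanishes as $r\to0$. This proves (16).

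### C. Small coupling

Let $\mathcal T(u)={\rm Prob}(|I|>e^u)$, and let $n_I=-\mathcal T'$. Appendix B proves that for $0\le\beta<\min(\alpha,1)$ and all $y\ne0$,

$$
\Psi(y)=\frac1{1+\mu+i\Delta}+\frac{\mathcal T(-\ln|y|)}{y}+O(|y|^\beta).
\tag{18}
$$

Insert this in (16). The first term gives the $\tau^2$ term of the theorem. By (14), the remainder contributes $O(\tau^{2+2\beta})$. The middle term contributes

$$
\Sigma=\tau\int e^{-s}j(s)\,\mathcal T(L-s)\,ds .
$$

By (11), $\tau e^{-s}j=(1-q)(\frac12n'+\mu n)$. Integration by parts gives

$$
\Sigma=\int n\,\Big[q(1-q)\,\mathcal T+(1-q)\big(\mu\mathcal T-\tfrac12n_I\big)\Big]ds,
$$

where $\mathcal T$ and $n_I$ are evaluated at $L-s$.

The leading tails cancel in $\mu\mathcal T-\frac12n_I$, leaving $O(e^{-(\alpha+1)(L-s)})$ for $s\le L$. By (12), this term contributes $O(\tau^{2\alpha+1})$ between the walls. There we also have

$$
n\,\mathcal T=\kappa\tau^\alpha n(0)\,[1+O(\tau e^{|s|})].
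$$

The regions beyond the walls contribute $O(\tau^{2\alpha+2})$ by (13). Altogether,

$$
S=\tfrac12\kappa\tau^\alpha n(0)-\frac{(1+\mu)\tau^2}{(1+\mu)^2+\Delta^2}+O(\tau^{2\alpha+1}+\tau^{2+2\beta}).
$$

For $0<\alpha<2$ we can choose an admissible $\beta>\alpha-1$. Equation (15) then gives (b). All bounds used are uniform for $\alpha\in[3/2,2]$, and choosing $\beta=\frac12$ gives (c).

## V. RESULTS FOR THE LOCALIZATION LENGTHS

The statements in this section concern the weak-disorder limit (9).

### A. A bound for all couplings

Completing the square in (10) gives

$$
\gamma_-=\frac{\gamma_1\gamma_2}{D}+D\big\langle(q-\gamma_1/D)^2\big\rangle .
$$

Thus $\xi<1/\gamma_1+1/\gamma_2$ for every $\tau>0$ and $\Delta$. Throughout the crossover, the hybrid particle is localized within the sum of the two bare lengths. A related quadratic formula at fixed coupling appears in Ref. [3].

### B. Comparable chains

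The term $\tau^{2\alpha}$ dominates when $\alpha<1$, that is, when $\gamma_2<3\gamma_1$. In that range a weak coupling increases $\xi$, and the increase has infinite slope as a function of $t^2$. For $\gamma_2>3\gamma_1$ it decreases $\xi$ at order $t^2$. The threshold is independent of the detuning.

At $\Delta=0$, the limit $\tau\to\infty$ is (7). It lies below the bare length $1/\gamma_1$ precisely when $\gamma_2/\gamma_1>1.972\ldots$. Consequently, for

$$
1.972\ldots<\gamma_2/\gamma_1<3,
$$

the localization length first rises above $1/\gamma_1$ and ends below it. At the lower endpoint, Ref. [1] expected the lengths to remain unchanged across the crossover. The two limits do agree there, but Theorem 2 shows that the lengths change in between.

### C. Parametrically different chains

For $\gamma_2\ge7\gamma_1$, part (c) gives

$$
\frac1\xi=\gamma_1+\frac{2\gamma_2\,\tilde t^{\,2}}{4\gamma_2^2+(D\Delta)^2}+O(D\tau^3),\qquad \tilde t=\frac{t}{v\sqrt{t_1t_2}} .
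$$

The error is uniform as $\gamma_1/\gamma_2\to0$. At resonance, the localization length of the fast leg is therefore halved at

$$
\tilde t\simeq\sqrt{2\gamma_1\gamma_2}.
$$

This is smaller than the crossover scale $\tilde t\sim\gamma_2$ by a factor of order $\sqrt{\gamma_1/\gamma_2}$.

## VI. DISORDER OF ARBITRARY STRENGTH

We now drop the assumptions of weak disorder, open channels and incommensurability. Assume that the potentials on both legs are bounded and have bounded densities. Let $\gamma_\nu(E)$ be the exact exponent of isolated leg $\nu$. Let $\sigma_\nu^2(E)$ be the asymptotic variance per site of the logarithm of the norm of its transfer matrix. Put

$$
\delta\gamma=\gamma_2-\gamma_1,\qquad \sigma^2=\sigma_1^2+\sigma_2^2,\qquad L=\ln(1/t).
$$

**Theorem 3.** *Suppose $\gamma_1(E_0)=\gamma_2(E_0)$. Let $t\to0$ and $E\to E_0$ with $L\,\delta\gamma$ bounded. Then both $\gamma_+-\gamma_2$ and $\gamma_1-\gamma_-$ equal*

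$$
\frac{\delta\gamma}{t^{-4\delta\gamma/\sigma^2}-1}+o(1/L).
$$

*At $\delta\gamma=0$ the fraction means its limit. In particular, at $E=E_0$,*

$$
\gamma_\pm=\gamma_1\pm\frac{\sigma_1^2+\sigma_2^2}{4\ln(1/t)}\,[1+o(1)].
$$

Statistically identical legs satisfy the hypothesis at every energy. Formulas of this type were derived for a scalar stochastic model of coupled chaotic systems [6], and the logarithmic dependence for Anderson chains was found in Ref. [5]. Our contribution is a proof for the actual transfer matrices at any disorder strength. At weak disorder $\sigma_\nu^2\simeq\gamma_\nu$, in agreement with Theorem 2(a).

### A. Single-chain input

Put $y_\nu=(\psi_\nu(x),\psi_\nu(x-1))$. One slice acts as

$$
y_1\mapsto T_1y_1-t\Pi y_2,\qquad y_2\mapsto T_2y_2-t\Pi y_1,
$$

where $T_\nu$ is the single-chain transfer matrix and $\Pi={\rm diag}(1,0)/\sqrt{t_1t_2}$.

We use the following facts about one Anderson chain [14]. For some $\eta>0$, a fixed number of steps contracts the mean $\eta$-th power of the distance between any two directions. This contraction persists for $E$ near $E_0$, so the Poisson equation for the direction has uniformly Hölder solutions. Also, $\sigma_\nu>0$, and the logarithm of the norm obeys the central limit theorem from every nonzero initial vector.

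Solving the Poisson equation twice gives two functions for each isolated leg:

- $\ell_\nu(y_\nu)$, equal to $\ln|y_\nu|$ plus a Hölder function of the direction. Its increment is $\gamma_\nu+m_\nu$, where $m_\nu$ is bounded and has conditional mean zero.
- A Hölder function $w_\nu$ of the direction. The conditional mean of $m_\nu^2$ plus the increment of $w_\nu$ is $\sigma_\nu^2$.

Set $s=\ell_1-\ell_2$, and choose a stationary law of the ladder realizing $\gamma_+$.

### B. The walls carry no weight

We claim that for every fixed $R$,

$$
{\rm Prob}(|s|\ge L-R)\to0 .
\tag{19}
$$

By symmetry, consider $s\le-L+R$. Put $Y=y_1/t$. As $t\to0$, the dynamics converges to

$$
Y\mapsto T_1Y-\Pi y_2,\qquad y_2\mapsto T_2y_2,
$$

at energy $E_0$. If (19) fails, a weak limit of the stationary laws gives positive weight to a set $\{|Y|\le C|y_2|\}$. The set $\{y_2\ne0\}$ is invariant, so conditioning on it gives a stationary law.

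Start two copies from the same initial point, drawn from this law. Give them the same potentials, except that $\epsilon_{0,1}$ is resampled independently. Both copies are stationary and they share $y_2$. Hence $|Y-Y^*|/|y_2|$ is tight.

After the first step, $Y-Y^*$ is almost surely nonzero whenever the first component of $Y$ was nonzero. From then on it evolves by $T_1$ alone. On that event, $\ln(|Y-Y^*|/|y_2|)$ at distance $x$ is asymptotically a centered Gaussian of variance $\sigma^2x$. This contradicts tightness unless the event has probability zero.

The first component of $Y$ must therefore vanish at every step. The recursion then forces $y_2=0$, a contradiction. This proves (19).

### C. The exponents

Put $\alpha=2\delta\gamma/\sigma^2=O(1/L)$ and fix a large $R$. Choose a smooth function $\theta$, with uniformly bounded first and second derivatives, such that

$$
\theta=0\ \ (s\le-L+R),\qquad \theta'=e^{\alpha(s+L)}\ \ (|s|\le L-R-1),\qquad \theta'=0\ \ (|s|\ge L-R).
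$$

Its final value is $\theta_\infty=(e^{2\alpha L}-1)/\alpha+O(1)\asymp L$. Consider

$$
\Phi=\theta_\infty\ell_2+\int_{-\infty}^s\theta(s')\,ds'+\tfrac12\theta'(s)\,(w_1+w_2).
$$

The difference between $\Phi$ and $\theta_\infty\ln|(y_1,y_2)|$ is a bounded function of the direction. The stationary mean increment of $\Phi$ is therefore $\theta_\infty\gamma_+$.

First omit the rung hopping from one step. Taylor expansion gives the conditional mean increment

$$
\theta_\infty\gamma_2-\delta\gamma\,\theta+\tfrac12\sigma^2\theta'+O\big(\sup|\theta''|+1/L\big),
$$

where the supremum is over a window of fixed width around $s$. Between the walls, and beyond a fixed distance from them, this equals $\theta_\infty\gamma_2+\frac12\sigma^2+O(1/L)$. Elsewhere it equals $\theta_\infty\gamma_2+O(1)$, and that region has vanishing probability by (19).

Now restore the hopping, and put $u=L-|s|$. It changes $y_1$ and $y_2$ by relative amounts $O(e^{-L-s})$ and $O(e^{-L+s})$, respectively. For $u\ge R/2$ we have

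$$
\theta=O(1+L+s),\qquad \theta_\infty-\theta=O(1+L-s).
$$

Hölder continuity then bounds the change in the increment by $O((1+u)e^{-\eta u}+Le^{-\eta L})$.

For $u<R/2$ and $R$ large, $\Phi$ equals $\theta_\infty\ell_\nu$ plus a constant both before and after the step, where $\nu$ is the dominant leg. The change is then $O(Le^{-\eta L})$. By (19), both errors average to $o(1)$. Thus

$$
\theta_\infty(\gamma_+-\gamma_2)=\tfrac12\sigma^2+o(1),
$$

which is the assertion for $\gamma_+$.

For $\gamma_-$ we use the Thouless formula for strips [15],

$$
\gamma_++\gamma_-=\int\ln|E-E'|\,dN_t(E')-\ln(t_1t_2),
$$

where $N_t$ is the integrated density of states per rung. Wegner's estimate [16] makes $N_t$ Lipschitz uniformly in $t$. The rung term has norm $t$, so $|N_t-N_0|\le Ct$.

The difference $N_t-N_0$ has compact support. Integrating by parts and splitting at $|E-E'|=t$ gives

$$
\gamma_++\gamma_-=\gamma_1+\gamma_2+O(tL).
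$$

This completes the proof of Theorem 3.

## VII. CONCLUSION

The weak-disorder solution of Ref. [1] extends to all inter-chain couplings once the relative phase of the channels is retained. The resulting crossover is singular at zero coupling and need not be monotonic. Coupling to a slower chain initially increases the localization length if the bare lengths differ by less than a factor of 3. A much slower chain starts to dominate when the coupling reaches the geometric mean of the two bare exponents.

Some questions remain open. We have not found a closed form for $S$ at intermediate $\tau$, or for $\kappa$. They are specified by (8), (10) and the law of $I$. Theorems 1 and 2 exclude band edges and commensurate energies. At finite disorder, our result covers only chains whose exponents differ by $O(1/\ln(1/t))$.

## APPENDIX A: WEIGHT BEYOND THE WALLS

The variable $\zeta=z/\tau$ obeys

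$$
d\zeta=i(1-\tau^2\zeta^2)\,dx+\zeta\circ d\ln M .
$$

For $0\le\beta<1$, take $f=|\zeta|^{-\beta}\,{\rm Im}\,\zeta$. Then

$$
\frac{\partial f}{\partial\,{\rm Im}\,\zeta}=|\zeta|^{-\beta}(1-\beta\sin^2\varphi)\ge(1-\beta)|\zeta|^{-\beta}.
$$

All other terms of $\mathcal Lf$ are $O(|\zeta|^{1-\beta})$ near zero. Hence $\mathcal Lf\ge\frac12(1-\beta)|\zeta|^{-\beta}$ on a disc $|\zeta|<\varepsilon$, with $\varepsilon<\frac12$ independent of $\tau$.

Cut $f$ off smoothly between $|\zeta|=\varepsilon$ and $2\varepsilon$. The identity $\langle\mathcal Lf\rangle=0$ applies despite the singularity at zero, because the density is bounded. It gives

$$
\langle|\zeta|^{-\beta};\,|\zeta|<\varepsilon\rangle\le C\,{\rm Prob}(\varepsilon\le|\zeta|\le1).
$$

By (12), the last probability is $O(n(-L))$. This proves the first bound in (13). The second follows because $1/z$ obeys (8) with $(\mu,\Delta)$ replaced by $(-\mu,-\Delta)$.

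## APPENDIX B: THE LAW OF $I$

By Hörmander's theorem, $I$ has a smooth density in the plane. Write $I=e^{s+i\varphi}$, and let $p_I(s,\varphi)$ be its density in these coordinates, with marginal $n_I(s)$. As in (11),

$$
\tfrac12n_I'+\mu n_I=e^{-s}\int p_I\cos\varphi\,d\varphi .
$$

Thus $|(\ln n_I)'+\alpha|\le2e^{-s}$. There is consequently a constant $\kappa\in(0,\infty)$ such that, for $s\ge0$,

$$
n_I(s)=\alpha\kappa e^{-\alpha s}[1+O(e^{-s})],\qquad \mathcal T(s)=\kappa e^{-\alpha s}[1+O(e^{-s})].
$$

On $s\ge-1$ the stationary equation is uniformly elliptic with bounded smooth coefficients. Interior estimates give $p_I+|\nabla p_I|\le Ce^{-\alpha s}$ for $s\ge0$. The equation therefore implies $\mathcal A^*p_I=O(e^{-(\alpha+1)s})$.

Let $p^\perp=p_I-n_I/2\pi$, and let $Q(s)$ be its $L^2$ norm in $\varphi$. The operator $\partial_\varphi$ is antisymmetric, and $-\partial_\varphi^2\ge1$ on functions of mean zero. Hence, in the weak sense,

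$$
\tfrac12Q''+\mu Q'-\tfrac32Q\ge-Ce^{-(\alpha+1)s}.
$$

For $0<b<1$, this operator multiplies $e^{-(\alpha+b)s}$ by $\frac12b(\alpha+b)-\frac32$, which is negative because $\alpha\le2$. The maximum principle gives $Q\le Ce^{-(\alpha+b)s}$ for $s\ge0$. For $s\le0$, smoothness at $I=0$ gives $Q\le Ce^{2s}$.

Given $0\le\beta<\min(\alpha,1)$, choose $b$ with $\alpha+b>1+\beta$. Then $Qe^{(1+\beta)s}$ is bounded and integrable.

The angular average of $I/(1+yI)$ equals $1/y$ for $|yI|>1$ and zero for $|yI|<1$. The radial part of $p_I$ therefore contributes exactly $\mathcal T(-\ln|y|)/y$ to $\Psi(y)$.

For the remaining part, write

$$
\frac I{1+yI}=I-\frac{yI^2}{1+yI}.
$$

The first term contributes the constant $m=\int p^\perp I\,ds\,d\varphi$. With $r=|y|e^s$, the Cauchy–Schwarz inequality in $\varphi$ bounds the second contribution by

$$
C|y|^\beta\int Q(s)\,e^{(1+\beta)s}\,\frac{r^{1-\beta}}{|1-r^2|^{1/2}}\,ds\le C'|y|^\beta .
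$$

The last inequality holds because the fraction is bounded apart from an integrable singularity at $r=1$.

To find $m$, apply stationarity to $I$ times a smooth radial cutoff at $|I|\sim R$. We have $\mathcal AI=-(1+\mu+i\Delta)I$. The cutoff terms from $\mathcal A$ involve only $p^\perp$ and are $O(R^{1-\alpha-b})$. Those from the constant drift are $O(R^{-\alpha})$. Letting $R\to\infty$ gives $m=1/(1+\mu+i\Delta)$, which proves (18).
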